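# Exact height distribution of a Kardar–Parisi–Zhang interface with diffusing diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kardar–Parisi–Zhang (KPZ) equation driven by a noise of stochastic strength $D(t)=B^2(t)$, where $B$ is a Brownian motion. Without the nonlinearity, the height is known to scale as $t^{3/4}$, with a symmetric distribution and exponential tails. We prove that in one dimension any nonzero nonlinearity changes the late-time scale to $t^3$. The scaled distribution is one-sided, and we compute it exactly in terms of the spectrum of the quartic oscillator. We also find both tails at every fixed time, with exact constants. One is a stretched exponential, and the other is exponential with a time-independent rate. For noise of finite spatial range, the height scales as $t^{5/3}$ in every dimension, with an exactly computable distribution whose shape does not depend on the dimension.

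## 1. Introduction

The standard continuum description of a growing interface of height $h(x,t)$ is the KPZ equation [1]
$$\partial_t h=\nu\,\partial_x^2h+\frac{\lambda}{2}(\partial_xh)^2+\sqrt{2D}\,\eta(x,t),\tag{1}$$
where $\eta$ is a space-time white noise. For $\lambda=0$ it is the Edwards–Wilkinson (EW) equation, whose height is Gaussian and of order $t^{1/4}$. For $\lambda\ne0$ the interface acquires a constant velocity, with fluctuations of order $t^{1/3}$ and Tracy–Widom statistics [2].

In a dynamically heterogeneous medium, $D$ can itself fluctuate. Such "diffusing diffusivity" models were introduced to explain non-Gaussian displacements of single tracers [3,4]. Dean, Majumdar and Sabhapandit [5] solved the EW equation with $D(t)=B^2(t)$. They found that $h/t^{3/4}$ has a symmetric distribution with exponential tails, and that such tails persist in a family of linear models. Independent particles sharing this diffusivity have since been treated [6]. These solutions use the fact that the system is Gaussian once the history of $D$ is given. That fails for $\lambda\neq0$, and both the KPZ equation and higher dimensions were left open in [5].

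The closest work on the nonlinear problem is that of Barraquand, Le Doussal and Rosso [7], who considered a deterministic $D(t)$. They identified $\int D^2dt$ as the effective time through a change of variables. This generates a quadratic potential proportional to $D\,(1/D)''$, so it cannot be applied to $B^2$, which is nowhere differentiable and has zeros.

Here we treat $D=B^2$ for all $\lambda$. The law of [5] is recovered at weak nonlinearity. For every $\lambda\neq0$ it is replaced at late times by a one-sided law on the scale $t^3$, and at no $t>0$ are both tails exponential. The main step is a bound on all real moments of the associated partition function, valid for an arbitrary continuous history of $D$.

Section 2 defines the model, and section 3 proves the moment bound. Section 4 computes the late-time distribution, equations (16)–(17). Section 5 derives the tails at fixed time, equations (24)–(25). Section 6 treats finite-range noise in any dimension, with the result (30). Section 7 concludes.

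## 2. The model

We consider (1) on the line with $h(x,0)=0$ and $D(t)=B^2(t)$. As in [5], $B$ is independent of $\eta$, with $B(0)=0$ and $\mathbb E B^2(t)=2t$. We take $\lambda>0$, since changing its sign reflects $h$. The law of $h(x,t)$ does not depend on $x$, so we set $x=0$.

As usual for white noise, (1) is understood in the Cole–Hopf sense [7,8]: $Z=e^{\lambda h/2\nu}$ solves an Itô stochastic heat equation. This amounts to subtracting a uniform drift proportional to $D(t)$, which diverges as the noise cutoff is removed. In section 6 we keep the cutoff and subtract nothing.

Measure time in units of $t$ and length in units of $\sqrt{2\nu t}$. By Brownian scaling,
$$\partial_uZ=\tfrac12\partial_y^2Z+\sqrt{c(u)}\,Z\,\xi,\qquad Z(y,0)=1,\qquad 0\le u\le1,\tag{2}$$
where $\xi$ is a unit white noise and
$$c(u)=gB^2(u),\qquad g=\frac{\lambda^2t^{3/2}}{2^{3/2}\nu^{5/2}}.\tag{3}$$
For any bounded profile $c\geq0$, write $Z[c]=Z(0,1)$. We need the law of $X=\ln Z[gB^2]=\lambda h/2\nu$.

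Let $\mathcal G_s$ be the heat kernel of variance $s$, and let $\mathcal Z_J(y,y')$ be the propagator of (2) across a time interval $J$. Put $Y_J=\mathcal Z_J(y,y')/\mathcal G_{|J|}(y-y')$. This has a Wiener chaos series [9], whose $n$th term integrates $\prod_i\sqrt{c(u_i)}\,\xi(y_i,u_i)$ against the $n$-point density of a Brownian bridge. The following properties are read off from the series, just as for constant $c$.

- Propagators compose, and those of disjoint intervals are independent.
- $\mathbb E Y_J=\mathbb E Z[c]=1$.
- The law of $Y_J$ does not depend on $y,y'$, because shearing space preserves the law of the noise.
- If $c$ is constant on $J$, then $Y_J$ has the law of $Y(T)$ with $T=c^2|J|$. Here $Y(T)$ denotes the same quantity for unit noise and duration $T$.

The $n$th term of $Y(T)$ has variance $\sqrt\pi\,(\sqrt T/2)^n/\Gamma(\frac{n+1}2)$. By hypercontractivity, its $L^m$ norm is at most $(m-1)^{n/2}$ times its $L^2$ norm. Summing over $n\geq1$ gives
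$$\mathbb E|Y(T)-1|^m\le C_mT^{m/4}\qquad(T\le1,\ m\ge2).\tag{4}$$
Throughout, $C$ and $b$ denote positive constants that may change from line to line, and $\|\cdot\|$ is the supremum norm.

As $g\to0$, the first chaos dominates $Z-1$. Given $B$, the variable $X/\sqrt g$ then becomes Gaussian with variance $V/(2\sqrt\pi)$, where $V=\int_0^1B^2(u)(1-u)^{-1/2}du$. In the original units the variance of $h$ is $t^{3/2}V/\sqrt{2\pi\nu}$, which is the law found in [5]. Late times correspond to the opposite limit, $g\to\infty$.

## 3. Moments for a given history of the diffusivity

In this section $c$ is deterministic. We use two published results for constant noise. Write $m_p(T)=\mathbb E\,Y(T)^p$.

- Das and Tsai [10, Theorem 1.1(a)] proved that $T^{-1}\ln m_p(T)\to(p^3-p)/24$ as $T\to\infty$, for every $p>0$.
- The lower-tail bound of Corwin and Ghosal [11, Theorem 1.1] implies, for $T\ge1$ and $s\ge0$,
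$$\mathbb P\big(\ln[\mathcal G_T(0)Y(T)]+T/24\le-sT^{1/3}\big)\le Ce^{-bs^2}.$$

Integrating the second bound gives $m_p(T)\le\exp[|p|T/24+O(T^{2/3})]$ for $p<0$. Hence, for every real $p$, every $\epsilon>0$ and all $T\geq 0$,
$$m_p(T)\le C_{p,\epsilon}\,e^{(\gamma(p)+\epsilon)T},\qquad
\gamma(p)=\begin{cases}(p^3-p)/24,&p\ge0,\\-p/24,&p<0.\end{cases}\tag{5}$$
Bounded values of $T$ are covered by the monotonicity in (6) below.

### 3.1. Three inequalities

**Comparison.** If $c\le c'$, write $\sqrt{c'}\,\xi=\sqrt c\,\xi_1+\sqrt{c'-c}\,\xi_2$ with independent noises. Averaging the series for $Z[c']$ over $\xi_2$ gives $Z[c]$. Thus $Z[c]$ inherits positivity from the case of constant noise, and for convex $f$,
$$\mathbb E f(Z[c])\le\mathbb E f(Z[c']).\tag{6}$$
The same holds for $Y_J$, so $\mathbb E f(Y(T))$ is nondecreasing in $T$. Convex orderings of this kind are known for discrete polymers [12,13].

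**Erasure.** Let $c^\circ$ be $c$ set to zero on an interval $J$. By composition, $R=Z[c]/Z[c^\circ]$ is an average of $Y_J(y,y')$ over the endpoints $y,y'$. The averaging probability measure depends only on the noise outside $J$. Jensen's inequality and (6) therefore give, for convex $f$,
$$\mathbb E[f(R)\mid\text{noise outside }J]\le\mathbb E f(Y(T)),\qquad T=|J|\sup_Jc^2.\tag{7}$$
The conditional mean of $R$ is $1$. The same statements hold with a propagator in place of $Z$.

**Splitting.** The third inequality is a version of fractional-moment coarse graining [14]. We state it in $d$ dimensions for later use. Divide time into $n$ blocks of length $\tau$, and suppose that $c$ vanishes within a distance $\delta<\tau/2$ of the ends of each block. Let $Y_k$ be the normalized propagator of block $k$. Then, for $0<p<1$,
$$\mathbb E Z^p\le(2\tau/\delta)^{nd/2}\prod_{k=1}^n\mathbb E Y_k^p.\tag{8}$$

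To prove this, write $Z=\int F\,dy_0\cdots dy_{n-1}$, where $F=\prod_k\mathcal Z_k(y_{k-1},y_k)$ and $y_n=0$. Each propagator begins and ends with a factor $\mathcal G_\delta$, and
$$\mathcal G_\delta(a-y)\,\mathcal G_\delta(y-a')=\mathcal G_{2\delta}(a-a')\,\mathcal G_{\delta/2}\big(y-\tfrac{a+a'}2\big).$$
So $F/Z$ is an average of translates of the density $\mathcal N=\mathcal G_\delta(y_0)\prod_{k=1}^{n-1}\mathcal G_{\delta/2}(y_k)$. By concavity, $\int F^p\ge Z^p\int\mathcal N^p$. On the other hand, independence and shear invariance give
$$\mathbb E\int F^p=\Big(\int\mathcal G_\tau^p\Big)^n\prod_k\mathbb E Y_k^p.$$
Since $\int\mathcal G_s^p\propto s^{d(1-p)/2}$, inequality (8) follows.

### 3.2. The moment bound

Let $c$ be continuous. Divide $[0,1]$ into $n$ equal blocks, and let $c_k^+$ and $c_k^-$ be the maximum and minimum of $c$ on block $k$.

For $p<0$ or $p>1$, the function $z^p$ is convex. Erasing the blocks one at a time with (7) gives
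$$\mathbb E Z[c]^p\le\prod_km_p\big((c_k^+)^2/n\big).\tag{9}$$

For $0<p<1$, it is concave, so lowering $c$ increases the moment. We lower $c$ to $c_k^-$ on block $k$, and to zero within $\delta=1/(3n+\|c\|^2)$ of the block ends. Then we apply (8).

Each of the $2n$ erased intervals has $T\le1$. By (7) with $f(z)=-z^p$, restoring the noise $c_k^-$ on one of them multiplies the $p$th moment of the block by at least $m_p(1)>0$. Hence
$$\mathbb E Z[c]^p\le\Big(\frac2{n\delta}\Big)^{n/2}m_p(1)^{-2n}\prod_km_p\big((c_k^-)^2/n\big).\tag{10}$$

Now replace $c$ by $Nc$, where $c$ ranges over a compact set $\mathcal K$ of continuous nonnegative profiles, and insert (5). At fixed $n$, the prefactors grow at most polynomially in $N$. As $n\to\infty$, the sums $n^{-1}\sum_k(c_k^\pm)^2$ converge to $S=\int_0^1c^2du$, uniformly on $\mathcal K$ by equicontinuity. Letting $N\to\infty$, then $n\to\infty$, then $\epsilon\to0$, we obtain for every real $p$
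$$\ln\mathbb E Z[Nc]^p\le N^2\,[\gamma(p)S+o(1)],\qquad\text{uniformly on }\mathcal K.\tag{11}$$

Introduce the tilted probability $d\hat{\mathbb P}=Z\,d\mathbb P$, under which the $q$th moment of $Z$ is $\mathbb E Z^{1+q}$. We have
$$\gamma(0)=\gamma(1)=0,\qquad\gamma'(0)=-\tfrac1{24},\qquad\gamma'(1)=\tfrac1{12}.$$
Apply Markov's inequality and (11) with $p$ slightly above and below $0$, and then slightly above and below $1$. For each $\epsilon>0$ there is $b>0$ such that, for large $N$ and all $c\in\mathcal K$,
$$\mathbb P\Big(\Big|\frac{\ln Z[Nc]}{N^2}+\frac S{24}\Big|>\epsilon\Big)\le e^{-bN^2},\qquad
\hat{\mathbb P}\Big(\Big|\frac{\ln Z[Nc]}{N^2}-\frac S{12}\Big|>\epsilon\Big)\le e^{-bN^2}.\tag{12}$$

## 4. Distribution of the scaled height $H$

Define $A_\alpha=\int_0^1|B(u)|^\alpha du$. Applying (12) to each path of $B$, with $N=g$, shows that $X/g^2\to-A_4/24$ in probability. In the original units,
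$$H=\frac{h}{vt^3}\longrightarrow-A_4\quad\text{in distribution},\qquad v=\frac{\lambda^3}{96\nu^4}.\tag{13}$$

All moments converge too. Indeed, $\mathbb Ee^X=1$ controls the positive part of $X$. For the negative part, (9) with $n=1$ and (5) give $\mathbb E[e^{-X}\mid B]\le C\exp(g^2\|B\|^4)$. So every moment of $X/g^2$ is bounded for $g\ge1$. By Wick's theorem $\mathbb EA_4=4$ and $\operatorname{Var}A_4=608/5$, and therefore
$$\mathbb Eh\sim-4vt^3,\qquad\operatorname{Var}h\sim\tfrac{608}5v^2t^6.$$

It remains to compute the law of $A_\alpha$. We keep $\alpha>1$ general, since $\alpha=4/3$ appears in section 6, and use Kac's classical method (see [15]).

Let $E_n$ and $\psi_n$ be the eigenvalues and normalized eigenfunctions of $-d^2/dx^2+|x|^\alpha$. Put $\omega_n=\psi_n(0)\int\psi_n$, which vanishes for odd $n$, and $\theta=2/(\alpha+2)$. The variable $pA_\alpha$ has the law of $\int_0^{p^\theta}|B|^\alpha du$, so the Feynman–Kac formula gives
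$$\mathbb Ee^{-pA_\alpha}=\sum_n\omega_ne^{-E_np^\theta}.$$

This series converges absolutely. The $E_n$ grow as a power of $n$, while $\psi_n(0)^2\le E_n^{1/2}$ and $(\int\psi_n)^2\le(1+E_n)\int(1+|x|^\alpha)^{-1}dx$. Each exponential is the Laplace transform of a probability density, so we may invert term by term. The density of $A_\alpha$ is
$$Q_\alpha(a)=\sum_n\omega_nE_n^{-1/\theta}f_\theta\big(aE_n^{-1/\theta}\big),\tag{14}$$
where $f_\theta$ is the one-sided stable density with Laplace transform $e^{-p^\theta}$.

For the tail, Schilder's theorem [16] gives $\ln\mathbb P(A_\alpha>a)\sim-\kappa_\alpha a^{2/\alpha}$. Here $\kappa_\alpha$ is the minimum of $I(\phi)=\frac14\int_0^1\dot\phi^2$ subject to $\phi(0)=0$ and $\int_0^1|\phi|^\alpha=1$.

A minimizer exists by compactness. It can be taken nondecreasing, by replacing $\dot\phi$ with $|\dot\phi|$. The Euler–Lagrange equation, with $\dot\phi(1)=0$, shows that $s=\phi/\phi(1)$ satisfies
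$$\dot s=\ell\sqrt{1-s^\alpha},\qquad\ell=\int_0^1\frac{ds}{\sqrt{1-s^\alpha}}.$$
Integration by parts gives $\int_0^1s^\alpha du=2/(\alpha+2)$, and so $\int_0^1\dot s^2du=\alpha\ell^2/(\alpha+2)$. Thus
$$\kappa_\alpha=\frac{\alpha\ell^2}{4(\alpha+2)}\Big(\frac{\alpha+2}2\Big)^{2/\alpha},\qquad
\kappa\equiv\kappa_4=\frac{\Gamma(1/4)^4}{64\sqrt3\,\pi}\approx0.496.\tag{15}$$

For $\alpha=4$, the stable density is a modified Bessel function, $f_{1/3}(a)=(3\pi)^{-1}a^{-3/2}K_{1/3}(2/\sqrt{27a})$. We conclude that the limiting density of $H$ vanishes for $H>0$, and for $H<0$ equals
$$\boxed{G(H)=\frac1{3\pi|H|^{3/2}}\sum_{n\ \rm even}\omega_nE_n^{3/2}\,K_{1/3}\!\Big(\frac{2E_n^{3/2}}{\sqrt{27|H|}}\Big).}\tag{16}$$
The ground state dominates the series as $H\to0^-$, and (15) controls the other end:
$$G(H)\sim\frac{\omega_0(3E_0)^{3/4}}{6\sqrt\pi\,|H|^{5/4}}\,e^{-2E_0^{3/2}/\sqrt{27|H|}}\quad(H\to0^-),\qquad
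\ln\int_{-\infty}^HG\sim-\kappa\sqrt{|H|}\quad(H\to-\infty).\tag{17}$$

Only continuity and self-similarity of $D$ were used for the convergence in distribution in (13). For any continuous diffusivity that is self-similar with index $\beta>0$, the same argument gives $h/(vt^{2\beta+1})\to-\int_0^1D^2(u)\,du$.

## 5. Tails at a fixed time

We now fix $g>0$, not necessarily large, and let a threshold $z$ tend to infinity.

### 5.1. The lower tail and a bound on the upper tail

A Hölder norm of $B$ of order less than $1/2$ has a Gaussian tail. Hence, for any $\Lambda$, the path $z^{-1/4}B$ lies in a fixed compact set except with probability $O(e^{-\Lambda\sqrt z})$. This also holds under $\hat{\mathbb P}$, because $\mathbb E[Z\mid B]=1$ implies that tilting does not change the law of $B$.

On this compact set, apply (12) with $N=\sqrt z$ and the profile $g(z^{-1/4}B)^2$. Outside events of probability $O(e^{-\Lambda\sqrt z})$, we get
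$$|X+g^2A_4/24|\le\epsilon z\ \text{ under }\mathbb P,\qquad|X-g^2A_4/12|\le\epsilon z\ \text{ under }\hat{\mathbb P}.$$
Since $\Lambda$ and $\epsilon$ are arbitrary, the tail of $A_4$ gives
$$\ln\mathbb P(X<-z)\sim-\kappa\sqrt{24z}/g,\qquad\ln\hat{\mathbb P}(X>z)\sim-\kappa\sqrt{12z}/g.\tag{18}$$
Also $\mathbb P(X>z)\le e^{-z}\hat{\mathbb P}(X>z)$, so
$$\ln\mathbb P(X>z)\le-z-(\kappa+o(1))\sqrt{12z}/g.\tag{19}$$

### 5.2. The matching bound

To reverse (19), we must locate $X$ more accurately than (12) allows. We do this by raising the diffusivity in many small steps, and showing that one of the intermediate profiles has the required probability of exceeding $z$.

**One step.** Set $q=4e^z$ and $\Phi(c)=\mathbb E\min(Z[c],q)$, with the average taken over $\xi$ only. Suppose $c$ and $c'$ agree outside an interval $J$, and that $T=|J|\max(\|c\|,\|c'\|)^2$ is small. We claim that
$$|\Phi(c)-\Phi(c')|\le CT^5+2q\,\mathbb P(Z[c]>e^z).\tag{20}$$

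Erase $J$, and write $Z[c]=Z^\circ R$ with $Z^\circ=Z[c^\circ]$. Condition on the noise outside $J$, and consider the mean of $\min(Z^\circ,q)-\min(Z^\circ R,q)$. It lies in $[0,q]$ by concavity. On the event $Z^\circ\le q/2$, it equals the conditional mean of $(Z^\circ R-q)_+$, and
$$(Z^\circ R-q)_+\le Z^\circ(R-2)_+\le Z^\circ|R-1|^{20}.$$
By (7), (4) and $\mathbb EZ^\circ=1$,
$$0\le\Phi(c^\circ)-\Phi(c)\le CT^5+q\,\mathbb P(Z^\circ>q/2).$$
The same bounds hold with $c'$ in place of $c$. For small $T$, (7) and (4) also show that $R\ge1/2$ with conditional probability at least $1/2$. Hence $\mathbb P(Z^\circ>q/2)\le2\,\mathbb P(Z[c]>q/4)$, which proves (20).

**A chain of profiles.** Let $\phi$ be the minimizer of section 4 for $\alpha=4$. Fix $\epsilon>0$, define $a$ by $g^2a^4=12(1+\epsilon)z$, and put $M=\lceil z^2\rceil$. With $\chi_i(u)=\min\{1,(i-Mu)_+\}$, consider the functions
$$\frac aM\,(j+\chi_i)\,\phi,\qquad j=0,\dots,M-1,\quad i=0,\dots,M+1.$$
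On $[0,1]$ we have $\chi_0=0$ and $\chi_{M+1}=1$. In lexicographic order, with repetitions removed, these functions therefore form a chain $\phi_0=0,\phi_1,\dots,\phi_{M'}=a\phi$, where $M'=M(M+1)$.

Consecutive members agree outside an interval of length $2/M$. Moreover, $\|\phi_k\|\le a\|\phi\|$ and $\|\dot\phi_k\|_2\le a\|\dot\phi\|_2+aM^{-1/2}\|\phi\|$. Thus, uniformly in $k$,
$$I(\phi_k)\le(\kappa+o(1))a^2.\tag{21}$$

Set $c_k=g(B+\phi_k)^2$. For each path $B$, monotone convergence gives $\Phi(c_0)\to1$ as $z\to\infty$.

At the other end of the chain, $c_{M'}=N(\phi+B/a)^2$ with $N=ga^2$. The profiles $(\phi+sB)^2$, $0\le s\le1$, form a compact set. Using $\min(Z,q)\le Z^pq^{1-p}$ and (11), we find
$$\ln\Phi(c_{M'})\le(1-p)z\Big[1-(1+\epsilon)\frac{p(1+p)}2\Big]+o(z).$$
Taking $p<1$ close to $1$ shows that $\Phi(c_{M'})\to0$.

Let $\Omega$ be the event that $\|B\|\le z^{1/4}$ and $|\int\dot\phi_k\,dB|\le z^{1/3}$ for all $k$. There are $O(z^4)$ such integrals, each Gaussian with variance $O(\sqrt z)$, so $\mathbb P(\Omega)\to1$. On $\Omega$, every step of the chain has $T=O(1/z)$. Summing (20) along the chain and averaging over $B$ on $\Omega$ gives
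$$1-o(1)\le O(z^4z^{-5})+2q\sum_{k<M'}\mathbb P(Z[c_k]>e^z,\ \Omega).$$
For large $z$ there is therefore a deterministic index $k$ with
$$\mathbb P(Z[c_k]>e^z,\ \Omega)\ge\frac{e^{-z}}{16M'}.\tag{22}$$

Finally, the Cameron–Martin formula gives
$$\mathbb P(X>z)=\mathbb E\Big[\mathbf 1\{Z[c_k]>e^z\}\,e^{-I(\phi_k)-\frac12\int\dot\phi_kdB}\Big].\tag{23}$$
Restricting to $\Omega$ and using (21) and (22), we get $\ln\mathbb P(X>z)\ge-z-(\kappa+o(1))a^2$. Letting $\epsilon\to0$ shows that (19) is an equality.

We now return to the original units. For every $\lambda>0$ and every $t>0$, as $L\to\infty$,
$$\boxed{\ln\mathbb P(h<-L)=-(\kappa+o(1))\sqrt{\frac L{vt^3}},}\tag{24}$$
$$\boxed{\ln\mathbb P(h>L)=-\frac{\lambda L}{2\nu}-(\kappa+o(1))\sqrt{\frac L{2vt^3}}.}\tag{25}$$
So the stretched exponential in (17) is exact even at short times. An exponential tail survives only on the side selected by the sign of $\lambda$. Its rate is constant, whereas the EW rate decays as $t^{-3/4}$. In particular, $\mathbb Ee^{sh}$ is finite exactly when $0\le s\le\lambda/2\nu$.

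## 6. Generalization to finite-range noise in any dimension

We now consider (1) in $\mathbb R^d$, for any $d\ge1$, with noise correlator $\Delta(x-x')\delta(t-t')$. Here $\Delta$ is the autocorrelation of a nonzero smooth function with compact support. No drift is subtracted.

Rescaling time by $2\nu$ and height by $\lambda/2\nu$ sets $\nu=1/2$ and $\lambda=1$. The noise variance becomes $c=2\lambda^2D/(2\nu)^3$. In these units
$$h[c]=\ln\mathbb E_w\exp\int_0^t\sqrt{c(s)}\,\eta(w_{t-s},s)\,ds,$$
where $w$ is a standard Brownian motion. The Itô solution is $\exp(h-\frac12\Delta(0)\int c)$, and (6) and (8) apply to it with the same proofs. For $c\le c'$,
$$0\le\mathbb Eh[c']-\mathbb Eh[c]\le\tfrac12\Delta(0)\int(c'-c).\tag{26}$$
The first inequality holds because $h$ is convex in the noise. The second is (6) with $f=-\ln$.

As a function of the underlying white noise, $h$ is Lipschitz with constant $(\Delta(0)\int c)^{1/2}$. Gaussian concentration [17] gives
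$$\ln\mathbb Ee^{p(h-\mathbb Eh)}\le\tfrac12p^2\Delta(0)\int c,\qquad\operatorname{Var}h\le\Delta(0)\int c.\tag{27}$$
The same bounds hold for the logarithm of a propagator.

### 6.1. Constant strong noise

A lower bound of order $c^{2/3}$ on the growth velocity appears in [18]. We need the existence of the corresponding amplitude. Let $W(U)=\int_0^T\eta(U_s,s)\,ds$ for a path $U$, and define
$$\mathcal F(\sigma,T)=\mathbb E\big[\sigma\ln\mathbb E_we^{W(\sqrt\sigma w)/\sigma}\big].$$
By rescaling time, a constant $c$ acting for a duration $\tau$ gives $\mathbb Eh=\mathcal F(\sigma,\tau/\sigma)/\sigma$, with $\sigma=c^{-1/3}$. We claim that
$$\mu=\sup_{\sigma,T}\frac{\mathcal F(\sigma,T)}T\in(0,\infty),\qquad\frac{\mathcal F(\sigma,T)}T\to\mu\quad\text{as }\sigma\to0,\ T\to\infty.\tag{28}$$

By Jensen's inequality and spatial homogeneity, $\mathcal F$ is positive and superadditive in $T$. We show below that it is nonincreasing in $\sigma$, and at most $CT$ for $T\ge1$. These facts imply (28), since they give $\mathcal F(\sigma,T)\ge\lfloor T/T_0\rfloor\mathcal F(\sigma_0,T_0)$ for $\sigma\le\sigma_0$.

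It suffices to prove both properties for the Riemann sums $W_m$, in which the path is frozen at the start of each of $m$ equal time steps. Indeed, $e^{W_m/\sigma}\to e^{W/\sigma}$ in $L^2$ jointly in $(\eta,w)$. The inverses of their $w$-averages are bounded in $L^2$ by Jensen's inequality. Hence the corresponding values of $\mathcal F$ converge.

Almost surely, $W_m$ is a continuous function of at most linear growth in finitely many positions. The Boué–Dupuis formula, in its form for unbounded functionals [19], gives
$$\sigma\ln\mathbb E_we^{W_m(\sqrt\sigma w)/\sigma}=\sup_U\mathbb E_w\Big[W_m(\sqrt\sigma w+U)-\tfrac12\int|\dot U|^2\Big],$$
where $U$ is adapted to $w$ and $U_0=0$.

For $\sigma'>\sigma\ge0$, write $\sqrt{\sigma'}\,w=\sqrt\sigma\,w_1+\sqrt{\sigma'-\sigma}\,w_2$ with independent Brownian motions. Freezing $w_2$ before taking the supremum can only increase the result. Shifting the noise along a frozen $w_2$ preserves its law, an observation used for discrete polymers by Junk [13]. This proves monotonicity in $\sigma$. Taking $\sigma=0$, it also bounds $\mathcal F$ by
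$$\mathbb E\sup_U\Big[W_m(U)-\tfrac12\int|\dot U|^2\Big],$$
where the supremum is now over deterministic paths.

Let $M_j$ be the supremum of $W_m(U)$ over paths with $\int|\dot U|^2\le2^jT$. This set can be covered by $\exp(C2^{j/2}T/r)$ balls of radius $r$ in the supremum norm [20]. Also,
$$\mathbb E[W_m(U)-W_m(U')]^2\le CT\min(1,\|U-U'\|^2).$$
Dudley's entropy bound [17] then gives
$$\mathbb EM_j\le C\sqrt T\int_0^1(2^{j/2}T/r)^{1/2}dr\le C2^{j/4}T.$$
Since $\operatorname{Var}M_j\le\Delta(0)T$, we have $\mathbb EM_j^2\le C2^{j/2}T^2$ for $T\geq1$. The supremum over all paths is at most
$$|M_0|+\sum_{j\ge1}(M_j-2^{j-2}T)_+\le|M_0|+\sum_{j\ge1}\frac{M_j^2}{2^jT}.$$
Its mean is at most $CT$, uniformly in $m$. This completes the proof of (28).

### 6.2. The height distribution

Let $c(s)=t\,c_0(s/t)$ with $c_0\ge0$ fixed and continuous. Divide $[0,t]$ into $n$ blocks of length $\tau=t/n$, and define $c_k^\pm$ as before. By (26), superadditivity and (28), as $t\to\infty$,
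$$\mathbb Eh\ge\mu\tau\sum_k(c_k^-)^{2/3}-o(t^{5/3}).$$

For the upper bound, raise $c$ to $c_k^+$ on each block, and then erase it within $\delta=1/t$ of the block ends. By (26), the erasure changes $\mathbb Eh$ by $O(1)$. For this new profile, use $\mathbb Eh\le p^{-1}\ln\mathbb Ee^{ph}$ with $p=1/t$, followed by (8) and (27). This gives
$$\mathbb Eh\le\sum_k\mathbb E\ln Y_k+O(t\ln t),$$
where $Y_k$ now includes its deterministic factor $\exp(\frac12\Delta(0)\int c)$.

The flat-start solution on a block is an average of $Y_k$ over one endpoint. By Jensen's inequality, $\mathbb E\ln Y_k$ is at most the mean flat-start height on that block. By (26) and (28), this is at most $\mu\tau(c_k^+)^{2/3}$.

Let $t\to\infty$ and then $n\to\infty$. Since $\operatorname{Var}h=O(t^2)$ by (27), we obtain
$$t^{-5/3}h\to\mu\int_0^1c_0^{2/3}du\quad\text{in probability}.\tag{29}$$
We apply this to each rescaled path of $B$ and restore the units. The coefficient $\nu$ cancels, leaving
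$$\boxed{\frac{h}{\mu(4\lambda)^{1/3}t^{5/3}}\longrightarrow A_{4/3}\quad\text{in distribution}.}\tag{30}$$
The limiting density is (14) with $\alpha=4/3$ and $\theta=3/5$. Its tail satisfies $\ln\mathbb P(A_{4/3}>a)\sim-\kappa_{4/3}a^{3/2}$, with $\kappa_{4/3}$ given by (15). The dimension and the correlator enter only through the scale factor $\mu$.

## 7. Conclusion

We have extended the height distribution of [5] from linear interfaces to the KPZ equation. With white noise in one dimension, the symmetric law on the scale $t^{3/4}$ is the weak-nonlinearity limit of a one-parameter family. The late-time limit of this family is the one-sided law (16) on the scale $t^3$, and its tails are given at all times by (24) and (25). With finite-range noise, the scale is $t^{5/3}$ and the limiting shape is the same in every dimension. In both cases the leading fluctuations come from the history of the diffusivity, which the growth velocity follows at each moment.

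Several questions remain. The leading term is common to all points of the interface, so our results do not determine its spatial width. We have not computed the algebraic prefactors in (24) and (25), the constant $\mu$, or the crossover between the two kinds of noise. It would also be interesting to find the late-time law for a stationary diffusivity, such as a squared Ornstein–Uhlenbeck process.
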